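\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{parn}{}[subsection]
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\flex}{\mathrm{flex}}

\begin{document}

\title{Flexible cylinders over affine varieties rigid to high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

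\begin{abstract}
For every $n\geq1$ we construct a normal complex affine variety $X$ such that every additive group action on $X\times\A^n$ leaves the projection to $X$ invariant, whereas $X\times\A^{n+3}$ is flexible. Thus stable rigidity cannot be tested with any fixed number of variables. We also obtain smooth rigid affine varieties that become flexible only after adding arbitrarily many variables.
\end{abstract}

\maketitle

\section*{Introduction}

The Makar-Limanov invariant $\ML(X)$ of a complex affine variety $X$ is the ring of regular functions fixed by every $\Ga$-action on $X$, and $X$ is \emph{rigid} if $\ML(X)=\OO(X)$. At the other extreme, $X$ is \emph{flexible} if the velocity vectors of $\Ga$-actions span the tangent space at each smooth point. In dimension at least two, the automorphism group of a flexible variety is infinitely transitive on its smooth locus \cite{AFKKZ}. The cylinders over $X$ give a descending chain
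\[
\OO(X)\supseteq\ML(X)\supseteq\ML(X\times\A^1)\supseteq\ML(X\times\A^2)\supseteq\cdots,
\]
and $X$ is \emph{stably rigid} if all these rings are equal.

Makar-Limanov proved that $\ML(X\times\A^1)=\OO(X)$ whenever $X$ is rigid (see \cite{Freu}). Building on work of Bandman and Makar-Limanov \cite{BML}, Dubouloz \cite{Dub} showed that the chain can collapse at the next step. He found a smooth rigid surface $S$ such that $S\times\A^2$ is \emph{flexible in codimension one}, that is, flexible away from a closed subset of codimension at least two. Gaifullin, Pal and Perepechko recently observed that this fourfold is in fact flexible \cite[Proposition 3.4]{GPP}. So the index $\mathrm{sflex}$ introduced by Isaev \cite{Isa}, the least $m$ such that the product with $\A^m$ is flexible, equals $2$ for $S$.

This leaves open whether two variables, or some other fixed number of them, always suffice to detect the failure of stable rigidity. We show that the collapse can occur arbitrarily late.

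\begin{thm}\label{thm:main}
For every $n\geq1$ there is a normal affine variety $X$ of positive dimension such that:

a) $\ML(X\times\A^n)=\OO(X)$;

b) $X\times\A^{n+3}$ is flexible;

c) for every $m$, either $\ML(X\times\A^m)=\OO(X)$ or $X\times\A^m$ is flexible in codimension one.
\end{thm}

\noindent Hence for some $m\in\{n+1,n+2,n+3\}$ one has $\ML(X\times\A^{m-1})=\OO(X)$ while $X\times\A^m$ is flexible in codimension one. Dubouloz's surface shows this behaviour for $m=2$. We do not determine which of the three values occurs. Our $X$ has dimension $(\ell-1)(n+2)+1$, where $\ell$ is any prime larger than $n+2$. It is singular, and we do not know whether a smooth variety can satisfy Theorem \ref{thm:main} for $n\geq2$. For smooth varieties we prove the following.

\begin{thm}\label{thm:smooth}
For every $n\geq1$ there exist:

a) a smooth rigid affine variety $Z$ such that $Z\times\A^n$ has no flexible point and $Z\times\A^{n+6}$ is flexible;

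b) a smooth affine variety $Y$ such that $\ML(Y\times\A^n)=\ML(Y)\neq\CC$ and $Y\times\A^{n+1}$ is flexible in codimension one;

c) a smooth affine variety whose index $\mathrm{sflex}$ is exactly $n$.
\end{thm}

The variety $X$ is the quotient of an affine toric variety by a finite group $\Gamma$. This group contains the $p$-torsion subgroup $A$ of a torus $T$, for a very large prime $p$, and a group $G_0$ that acts on $T$ but cannot act faithfully on rationally connected varieties of small dimension. Assertion b) comes from a vector bundle over $X_\reg$ whose total space has a second bundle structure in codimension one, in the spirit of the Danielewski trick used in \cite{Dub}.

The obstruction behind a) is birational. By Birkar's boundedness theorem \cite{Bir}, an action of $A$ on the fibers of a Fano type fibration with mild singularities extends to a torus action. This use of boundedness goes back to Prokhorov and Shramov \cite{PS}; see also Xu \cite{Xu18} and Moraga \cite{Mor}. In small dimension $G_0$ acts trivially on the quotient by this torus, which lets us recover the field $\CC(T)$ from the fibration. To compare different fibrations we move along the boundary of the pseudo-effective cone, as Hacon and McKernan do in their proof of the Sarkisov program \cite{HM}.

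Section 1 contains two lemmas for transporting flexibility. In Section 2 we construct $X$ and prove Theorem \ref{thm:main} b). Section 3 proves a), and Section 4 proves c) and Theorem \ref{thm:smooth}.

\section{Preliminaries on flexibility and cylinders}

\subsection{Additive group actions and flexible varieties}

\begin{parn}\label{par:lnd}
An open subset of a variety is \emph{large} if its complement has codimension at least two. We identify $\Ga$-actions on an affine variety $Y$ with locally nilpotent derivations $\partial$ of $\OO(Y)$, and use their standard properties \cite{Freu}. The kernel of $\partial$ is factorially closed, and $\partial\varphi=0$ whenever $\varphi$ divides $\partial\varphi$. If $\partial\neq0$, there is an invariant $\varphi\neq0$ such that $Y_\varphi\simeq B\times\A^1$, with $B$ affine and $\partial=\partial/\partial t$. The last property also holds for $\Ga$-actions on a quasi-affine variety: embed it equivariantly as an open subset of an affine variety, and use a nonzero invariant in the ideal of the complement.

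Let $\tilde Y\to Y=\tilde Y/\Gamma$ be a finite Galois cover of normal affine varieties, \'etale in codimension one. Then $\partial$ extends uniquely to a derivation of $\OO(\tilde Y)$. The extension commutes with $\Gamma$, and it is locally nilpotent by Vasconcelos' theorem \cite{Vas}.
\end{parn}

\begin{parn}\label{par:flex}
Let $\SAut(Y)$ be the group generated by the $\Ga$-actions on a quasi-affine variety $Y$. Let $Y_\flex$ be the set of \emph{flexible points}, the smooth points at which their velocity vectors span the tangent space. We use two known facts.

(F1) If $Y_\flex$ is nonempty, it is the open orbit of $\SAut(Y)$. For affine $Y$, it is nonempty exactly when all $\SAut(Y)$-invariant rational functions are constant \cite[Corollaries 1.11 and 1.14]{AFKKZ}.

(F2) A large open subset of a smooth flexible quasi-affine variety is flexible \cite[Theorem 1.1]{FKZ}.
\end{parn}

\subsection{Lifting and extending flexibility}

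The first lemma is a variant of the lifting results for line bundles in \cite{BML,AFKKZ,Dub}.

\begin{lem}\label{lem:lift}
Let $Y$ be a normal affine variety. Let $P\subset Y$ be a large open subset which is a Zariski locally trivial $\A^1$-bundle over a smooth flexible quasi-affine variety $\Omega$. Then $P\subset Y_\flex$.
\end{lem}

\begin{proof}
We have $\OO(P)=\OO(Y)$. The bundle $P$ is a torsor under a line bundle $L$, which is globally generated since $\Omega$ is quasi-affine. Translations by sections of $L$ therefore span the vertical tangent directions.

Choose $\Ga$-actions $\partial_i$ on $\Omega$ that span the tangent space at a general point. Choose invariants $\varphi_i\neq0$ with $\Omega_{\varphi_i}\simeq B_i\times\A^1$ affine. After shrinking $B_i$, the bundle $L$ is trivial on $\Omega_{\varphi_i}$. The group $\SAut(\Omega)$ is transitive on $\Omega$, and acts trivially on $\mathrm{Pic}(\Omega)$ by homotopy invariance. So, given $\omega\in\Omega$, we may assume after conjugation that the $\partial_i$ span $T_\omega\Omega$ and that $\varphi_i(\omega)\neq0$.

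Now $P$ is trivial over $\Omega_{\varphi_i}$, so $\partial_i$ extends to a locally nilpotent derivation of $\OO(Y)_{\varphi_i}=\OO(\Omega_{\varphi_i})[u]$. Its product with a high power of $\varphi_i$ is a locally nilpotent derivation of $\OO(Y)$. These derivations supply the remaining directions at every point over $\omega$.
\end{proof}

The second lemma is an analogue of Gromov's localization lemma for sprays \cite[3.5.B]{Gro}. Its proof uses Jouanolou's device.

\begin{lem}\label{lem:local}
If $\Omega$ is a flexible open subset of a smooth affine variety $Y$, then $\Omega\times\A^2\subset(Y\times\A^2)_\flex$.
\end{lem}

\begin{proof}
Given $y\in\Omega$, choose $f_1,f_2\in\OO(Y)$ vanishing on $Y\setminus\Omega$, such that $f_1(y)\neq0$ and $\Omega'=Y\setminus\{f_1=f_2=0\}$ is large in $\Omega$. Put $w=f_1u_1+f_2u_2\in\OO(Y\times\A^2)$. The affine variety $\{w=1\}$ is an $\A^1$-bundle over $\Omega'$, so it is flexible by (F2) and Lemma \ref{lem:lift}.

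Rescaling $(u_1,u_2)$ identifies $\{w\neq0\}$ with $\{w=1\}\times\Gm$. Hence each locally nilpotent derivation on $\{w=1\}$, multiplied by a power of $w$, gives one on $Y\times\A^2$. Together with $\partial/\partial u_1$, these span the tangent space at $(y,1,0)$. Translations of $\A^2$ give the other points over $y$.
\end{proof}

\section{Construction of toric quotients and of their flexible bundles}

\subsection{A family of quotients of affine toric varieties}

\begin{parn}\label{par:groups}
Put $r=n+1$. Fix a prime $\ell>r+1$ and a primitive $\ell$-th root of unity $\zeta$. Let $U=\CC^{r+1}$, and let $G_0\simeq(\ZZ/\ell)^r$ be the group of diagonal matrices in $\mathrm{SL}(U)$ of order dividing $\ell$. Let $\Sy=\Sy_{r+1}$ act on $U$ by permutation matrices multiplied by their sign, and put $G=G_0\rtimes\Sy$. Since $\ell>r+1$, the $\mathbb F_\ell[\Sy]$-module $G_0$ is simple and nontrivial, and $G$ contains no nontrivial scalar.

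The group $G$ preserves $N=\ZZ[\zeta]^{r+1}\subset U$, a free abelian group of rank
\[
k=(\ell-1)(r+1).
\]
Let $T$ be the torus with cocharacter lattice $N$ and character lattice $M$. Put $\hat T=T\times\Gm$, with $G$ acting trivially on the second factor, whose coordinate we call $\pi$.

Choose a prime $p>\ell$ that is a primitive root modulo $\ell$. By Dirichlet's theorem we may take it as large as required in Lemmas \ref{lem:torus} and \ref{lem:kernel}, where the lower bounds depend only on $r$ and $\ell$. Let $A=T[p]$, and let $\mu\subset\{1\}\times\Gm$ be the subgroup of order $\ell$. The group
\[
\Gamma=(A\times\mu)\rtimes G
\]
acts faithfully on $\hat T$, with $A\times\mu$ acting by translations.

The ring $\mathbb F=\ZZ[\zeta]/p$ is a field. The coordinate lines of $A\simeq\mathbb F^{r+1}$ are simple $\mathbb F_p[G_0]$-modules with distinct kernels, and $\Sy$ permutes them transitively. Moreover, a transposition acts by $-1$ on the coordinates that it does not move. Therefore
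\begin{equation}\label{eq:A}
A\text{ is a simple }\mathbb F_p[G]\text{-module},\qquad A^{G_0}=A^{\Sy}=0.
\end{equation}
In particular, $N_\QQ$ is a nontrivial irreducible representation of $G$.
\end{parn}

\begin{parn}
The primitive vector $\nu=(1,2,\ldots,r+1)\in N$ has trivial stabilizer in $G$. Its orbit lies on a sphere for an invariant Euclidean norm, spans $N_{\mathbb R}$, and has sum zero. So it is the vertex set of a polytope $\Delta\subset N_{\mathbb R}$ containing $0$ in its interior.

Let $V\supset\hat T$ be the affine toric variety of the cone spanned by the cocharacters $\lambda_g=(g\nu,1)$, $g\in G$. Let $D_g$ be the orbit of codimension one corresponding to $\lambda_g$, and let $V'=\hat T\cup\bigcup_gD_g$, a smooth large open subset. The function $\pi$ is regular on $V$ and vanishes to order one along each $D_g$. The action of $\Gamma$ extends to $V$, and we set
\[
X=V/\Gamma.
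\]
\end{parn}

\begin{lem}\label{lem:X}
a) The locus $V^\circ$ where $\Gamma$ acts freely is large and contained in $V'$, and $X_\reg=V^\circ/\Gamma$.

b) Every prime divisor of $X$ is the zero set of a regular function.
\end{lem}

\begin{proof}
a) An element of $\Gamma$ with image $\gamma\neq1$ in $G$ fixes in $\hat T$ either nothing or a coset of $\hat T^\gamma$. Such a coset has codimension at least $\ell-1\geq2$, because $\gamma-1$ is a nonzero $\ZZ[\zeta]$-linear endomorphism of $N$. The group $G$ permutes the $D_g$ freely. The group $A\times\mu$ acts freely on $D_g=\hat T/\lambda_g(\Gm)$, since $g\nu$ is primitive and $p\neq\ell$. So $V^\circ$ is large.

The stabilizer in $\hat T$ of a point outside $V'$ has dimension at least two. It therefore contains a nontrivial subtorus of $T$, hence a nontrivial element of $A$. Thus $V^\circ\subset V'$. The equality $X_\reg=V^\circ/\Gamma$ follows from purity of the branch locus.

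b) The common image of the closures of the $D_g$ is the zero set of $\pi^\ell$. For any other prime divisor, take an equation of its preimage in $\hat T$, and let $\varphi$ be the product of its $\Gamma$-translates. Then $\varphi$ has the same order $j$ along all $D_g$, and $\varphi^\ell\pi^{-\ell j}$ is the required function.
\end{proof}

\subsection{A flexible vector bundle}

\begin{parn}
Let $h(a)=a_1+2a_2+\cdots+(r+1)a_{r+1}$. The linear forms $h_g=h\circ g^{-1}$ on $U$, $g\in G$, are pairwise non-proportional. Let $E\to V'$ be the vector bundle of rank $r+1$ whose local sections are the $U$-valued regular functions $a$ such that $h_g(a)$ vanishes on $D_g$ for every $g$. It is equivariant under $\hat T$, acting trivially on $U$, and under $\Gamma$, acting on $U$ through $G$. We have $E|_{\hat T}=\hat T\times U$.

For a character $\chi^m$ of $\hat T$ and $P\in\CC[U]$, the order of $\chi^mP$ along $E|_{D_g}$ is $\langle m,\lambda_g\rangle+\mathrm{ord}_{h_g}P$. Hence
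\[
\OO(E)=\bigoplus_{m\in M\oplus\ZZ}z_m\,\CC[U],\qquad z_m=\chi^m\prod_gh_g^{\max(0,-\langle m,\lambda_g\rangle)}.
\]
On each cone cut out by the hyperplanes $\lambda_g^\perp$ we have $z_mz_{m'}=z_{m+m'}$. So this algebra is finitely generated, by Gordan's lemma. As $E$ is smooth and quasi-affine, it is a large open subset of the normal affine variety $\bar E=\mathrm{Spec}\,\OO(E)$. The same is then true of $E^\circ=E|_{V^\circ}$.

Consider the birational involution of $\hat T\times U$ given by
\[
\iota(v,a)=(y(v,a),a),\qquad y(v,a)=v^{-1}\prod_g\lambda_g(h_g(a)).
\]
It exchanges $z_m$ and $z_{-m}$, so it is an automorphism of $\bar E$. It commutes with $G$ and inverts $A\times\mu$, so it descends to $\bar E/\Gamma$.
\end{parn}

\begin{lem}\label{lem:E}
The total space of the vector bundle $E^\circ/\Gamma\to X_\reg$ is flexible.
\end{lem}

\begin{proof}
By (F1) and (F2), it is enough to show that $E^\circ/\Gamma\subset(\bar E/\Gamma)_\flex$. For $\xi\in E^\circ$, let $\mathcal L_\xi\subset T_\xi E$ be the span of the pull-backs of the velocity fields of $\Ga$-actions on $\bar E/\Gamma$.

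The bundle $E^\circ/\Gamma$ is globally generated, and translations by its sections extend to $\bar E/\Gamma$. Hence $\mathcal L_\xi$ is the preimage of a subspace $\mathcal L_v\subset T_vV$ that depends only on the image $v\in V^\circ$ of $\xi$. If $\iota(\xi)\in E^\circ|_{\hat T}$, then conjugation by $\iota$ shows that $\mathcal L_\xi$ also contains the directions in which $a$ varies and $y$ is constant.

Suppose first that $v\in\hat T$. We claim that $y(v,a)\in V^\circ$ for general $a$. Otherwise $y(v,\cdot)$ takes its values in a coset of $\hat T^\gamma$ for some $\gamma\neq1$. Taking orders along $h_g=0$ then shows that $\gamma$ fixes $\lambda_g$, which is false. Identifying $T_vV$ with the Lie algebra of $\hat T$, we obtain
\[
\sum_g\frac{h_g(b)}{h_g(a)}\,\lambda_g\in\mathcal L_v\qquad\text{for all $b\in U$ and general $a\in U$.}
\]
The forms $dh_g/h_g$ are linearly independent over $\CC$, and the $\lambda_g$ span the Lie algebra. So $\mathcal L_v=T_vV$.

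Now let $v\in D_g$. Write the points of $\hat T\cup D_g\simeq T\times\A^1$ as $x\,\lambda_g(\pi)$. Over this chart, fiber coordinates on $E$ are $s=h_g(a)/\pi$ and $r$ further linear forms in $a$, and
\[
y=x^{-1}\lambda_g(s)\prod_{g'\neq g}\lambda_{g'}(h_{g'}(a)).
\]
Choose $\xi$ over $v$ with $h_{g'}(a)\neq0$ for all $g'\neq g$ and with $s$ general. Then $y\in\hat T\cap V^\circ$, again because no $\gamma\neq1$ fixes $\lambda_g$. When $y$ is constant, $\pi$ is a constant multiple of $\prod_{g'}h_{g'}(a)$, so it has a nonzero derivative at $\xi$. Thus some $\Ga$-orbit through the image of $\xi$ meets $(E^\circ|_{\hat T})/\Gamma$, which consists of flexible points. Hence $\mathcal L_v=T_vV$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
Let $x\in X_\reg$. The bundle $E^\circ/\Gamma$ has rank $r+1$ and is globally generated. So $r+2$ general sections generate it over a large open subset $X_1\subset X_\reg$ containing $x$. They define an $\A^1$-bundle
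\[
X_1\times\A^{r+2}\longrightarrow(E^\circ/\Gamma)|_{X_1},
\]
whose base is flexible by Lemma \ref{lem:E} and (F2). By Lemma \ref{lem:lift}, all points over $x$ are flexible points of $X\times\A^{r+2}=X\times\A^{n+3}$.
\end{proof}

\section{Rigidity retained}

The rigidity of the lower cylinders rests on the following birational statement.

\begin{prop}\label{prop:bir}
Let $m\leq n$, and let $\Gamma$ act on $K=\CC(\hat T)(u_1,\ldots,u_m)$, fixing the variables $u_i$. Let $\CC\subset K'\subset K$ be a $\Gamma$-stable subfield such that $K=K'(t)$, with $t$ transcendental over $K'$. Then $\CC(T)\subset K'$.
\end{prop}

\subsection{Consequences for cylinders}

\begin{parn}\label{par:Y}
We treat a smooth variant of $X$ at the same time. Choose $f_1,f_2\in\OO(X)$ whose common zero set has codimension two and contains the singular locus. Then
\[
J=\{f_1u_1+f_2u_2=1\}\subset X\times\A^2
\]
is a smooth affine variety, and a $\Ga$-torsor over a large open subset of $X_\reg$.

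Let $Y_m$ denote either $X\times\A^m$ or $J\times\A^{m-1}$. It is a locally trivial $\A^m$-bundle over a large open subset of $X$, and its fibers are the orbits of an action of $\mathbb G_a^m$. In particular $\ML(Y_m)\subset\OO(X)$. The cover $\tilde Y_m=Y_m\times_XV$ of $Y_m$ is normal and \'etale in codimension one. Its function field is $\CC(\hat T)$ with $m$ invariant variables adjoined.
\end{parn}

\begin{parn}\label{par:a}
We claim that $\ML(Y_m)=\OO(X)$ for $m\leq n$. This includes Theorem \ref{thm:main} a).

Lift a nonzero locally nilpotent derivation $\partial$ of $\OO(Y_m)$ to $\tilde Y_m$ as in \S\ref{par:lnd}. Proposition \ref{prop:bir}, applied to its field of invariants, shows that $\partial$ kills $\CC(T)$. For each $g$, choose a nontrivial character $f=\chi^{m'}\pi^j$, $m'\in M$, which is regular on $V$ and has order zero along $D_g$. Here $j>0$, since $0$ is interior to $\Delta$. The function $\partial\pi/\pi=\partial f/(jf)$ then has no pole along the preimage of $D_g$. As this holds for all $g$, the function $\pi$ divides $\partial\pi$. So $\partial\pi=0$, and $\partial$ kills $\OO(V)$.
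\end{parn}

\subsection{Proof of Proposition \ref{prop:bir}}

\begin{parn}
All fields below contain $\CC$. We use Minkowski's lemma that an element of finite order in $\mathrm{GL}_k(\ZZ)$ which is trivial modulo $p$ is trivial. We also use Xu's theorem \cite[Theorem 2.2]{Xu20}: if $\ell>j+1$, a finite $\ell$-group of birational transformations of a rationally connected variety of dimension $j$ is abelian of rank at most $j$. Since $G_0$ is a simple $\Sy$-module, this gives:
\begin{equation}\label{eq:xu}
G_0\text{ acts trivially on every rationally connected $G$-variety of dimension less than }r.
\end{equation}
Put $d=k+r$, and note that $d<k+\ell-1$. By \eqref{eq:A}, in any action of $\Gamma$ the subgroup $A$ acts either faithfully or trivially.
\end{parn}

\begin{defn}
A field $K$ with an action of $\Gamma$ is \emph{small} if it is the function field of a rationally connected variety of dimension at most $d$, the group $A$ acts faithfully, and $\mu$ acts faithfully when the dimension equals $d$.

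A \emph{toral structure} on a small field $K$ is a faithful rational action on $K$ of a $k$-dimensional torus $S$ which is normalized by $\Gamma$ and satisfies $S[p]=A$. We denote by $Q(S)$ the algebraic closure in $K$ of the field generated by the elements $g(f)/f$, where $g\in G_0$ and $f\in K^*$ is $S$-semi-invariant.
\end{defn}

Recall that a function field with a rational torus action is generated by semi-invariants, and that all characters occur as weights if the action is faithful. The cocharacter lattice $N(S)$ of a toral structure satisfies $N(S)/p\simeq A$. By \eqref{eq:A}, the $G$-module $N(S)_\QQ$ is irreducible and has no nonzero vector fixed by $G_0$ or by $\Sy$.

\begin{lem}\label{lem:descent}
Let $S$ be a toral structure on a small field $K$.

a) The group $G_0$ acts trivially on $K^S$.

b) Let $K'\subsetneq K$ be algebraically closed in $K$ and stable under $\Gamma$ and $S$. Suppose that $S$ acts nontrivially on $K'$. Then $K'$ is small, the image $S'$ of $S$ is a toral structure on $K'$, and $Q(S')=Q(S)$.
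\end{lem}

\begin{proof}
a) By \eqref{eq:xu}, we may assume that $K^S$ has transcendence degree $r$, so that $\mu$ is faithful on $K$. By Xu's theorem, $G_0\times\mu$ is not faithful on $K^S$. The kernel is an $\Sy$-submodule, so it contains $G_0$ or $\mu$.

Suppose that it contains a generator $c$ of $\mu$. As $c$ commutes with $A$, it commutes with $S$ by Minkowski's lemma. For a semi-invariant $f$, the element $c(f)/f$ lies in $K^S$ and is therefore fixed by $c$. So it is an $\ell$-th root of unity, and it depends only on the weight of $f$. Thus $c$ acts as a nontrivial element of $S[\ell]$ fixed by $\Sy$. This is impossible, since $\ell\nmid|\Sy|$ and $N(S)^\Sy=0$.

b) By a), the element $g(f)/f$ depends only on $g$ and on the weight of $f$. The weights occurring in $K'$ form a nonzero $G$-stable sublattice, which has finite index by irreducibility. So each $g(f)/f$ has a power of the form $g(f')/f'$, with $f'\in K'$ semi-invariant. It follows that $Q(S)\subset K'$. Since $G_0$ acts nontrivially on $A$, some $g(f)/f$ is not fixed by $A$. Hence $A$ is faithful on $K'$, and all the assertions follow.
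\end{proof}

\begin{parn}
Let $\mathcal F$ be the class of normal projective varieties $F$ of dimension at most $d$ that carry a big $\QQ$-boundary $\Theta$ such that $(F,\Theta)$ is $\frac12$-lc and $K_F+\Theta\sim_\QQ0$. They are of Fano type. So they are rationally connected \cite{Zha}, and their Picard groups are free of finite rank. By \cite[Corollary 1.2]{Bir}, the class $\mathcal F$ is bounded. Hence there is $e=e(d)$ such that every $F\in\mathcal F$ has Picard rank at most $e$ and a very ample line bundle $L$ with $h^0(L)\leq e$ and $L^{\dim F}\leq e$. We also apply this over algebraic closures of complex function fields, which are abstractly isomorphic to $\CC$.
\end{parn}

\begin{lem}\label{lem:torus}
Assume that $p$ is large enough in terms of $d$. Let $F\in\mathcal F$ and $A\subset\Aut(F)$. Then $A$ lies in a maximal torus of $\Aut^0(F)$. Moreover, $A$ lies in the identity component $T_F$ of the intersection of all maximal tori containing it.
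\end{lem}

\begin{proof}
For $p>e+1$, the group $A$ acts trivially on $\mathrm{Pic}(F)$, and its projective action on $H^0(F,L)$ lifts to a linear one. Let $\chi_1,\ldots,\chi_j$ be the distinct characters of $A$ that occur. Let $\mathbb G_m^j$ act by scalars on the corresponding eigenspaces. Define $D\subset\mathbb G_m^j$ by the equations $z^\alpha=z^\beta$, for all $\alpha,\beta\in\mathbb N^j$ such that $|\alpha|=|\beta|=e$ and $\chi^\alpha=\chi^\beta$.

The group $D$ contains $A$, and it acts by scalars on each $A$-isotypic component of $\mathrm{Sym}^eH^0(F,L)$. It therefore preserves the space of forms of degree $e$ vanishing on $F$. These forms cut out $F$, so $D$ acts on $F$.

Given $e$, there are only finitely many possibilities for the subgroup $D\subset\mathbb G_m^j$. So for large $p$ its number of components is prime to $p$, and $A\subset D^0$. Finally, a maximal torus of $\Aut^0(F)$ containing $A$ lifts to a torus of $\mathrm{GL}(H^0(F,L))$ that preserves the eigenspaces of $A$. It thus commutes with the image of $D^0$, and contains this image by maximality.
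\end{proof}

A \emph{bounded fibration} of a small field $K$ is a $\Gamma$-equivariant contraction $f:Y\to R$ of normal projective varieties such that $\CC(Y)=K$, $\dim R<\dim Y$, and the geometric generic fiber belongs to $\mathcal F$.

\begin{lem}\label{lem:Sf}
Let $f:Y\to R$ be a bounded fibration of $K$ such that $A$ acts trivially on $R$. Then there is a unique toral structure $S(f)$ on $K$ that fixes $\CC(R)$ and acts regularly on the generic fiber of $f$.
\end{lem}

\begin{proof}
Let $F$ be the geometric generic fiber. We have $k\leq\dim T_F\leq\dim F$. If $\dim F=k$, then $S=T_F$ is the only torus of $\Aut(F)$ containing $A$.

If $\dim F>k$, then $\dim R<r$. By \eqref{eq:xu}, the group $G_0$ acts on $F$, and it normalizes $T_F$. Let $S'\subset\Aut(F)$ be any torus containing $A$ and normalized by $G_0$. The subtorus $[G_0,S']$ contains $[G_0,A]=A$, so its dimension lies between $k$ and $d<k+\ell-1$. This dimension is a multiple of $\ell-1$, because every nontrivial irreducible rational representation of $G_0$ has dimension $\ell-1$. Hence it equals $k$. Put $S=[G_0,T_F]$. Any $S'$ as above commutes with $T_F$, so if $\dim S'=k$ then
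\[
S'=[G_0,S']=[G_0,S'T_F]=S.
\]

In both cases $S$ is characterized by $A$ and $G_0$. It is therefore stable under the Galois group of $\CC(R)$ and under $G\times\mu$. So $S$ is defined over $\CC(R)$ and normalized by $\Gamma$. The Galois group fixes $S[p]=A$, so $S$ is split by Minkowski's lemma. It thus defines the required toral structure.
\end{proof}

\begin{parn}\label{par:geo}
We next recall how bounded fibrations arise. Let $W$ be a smooth projective $\Gamma$-model of a small field $K$, and let $H_1,H_2$ be $\Gamma$-invariant big semiample $\QQ$-divisors. Put
\[
D_s=K_W+s_1H_1+s_2H_2,
\]
where $s=(s_1,s_2)$ lies in a large square $[0,b]^2$. After replacing the $H_i$ by general $\QQ$-linearly equivalent divisors with small coefficients, all these pairs are $\frac12$-lc. The divisor $K_W$ is not pseudo-effective.

Adjoint rings with big klt boundaries are finitely generated \cite{BCHM}, which gives the following geography of ample models \cite[Sections 3 and 4]{KKL}. The set of $s$ for which $D_s$ is pseudo-effective is a rational polygon. It has a finite rational polyhedral subdivision into relatively open cells with these properties.

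- For rational $s$ in a cell $c$, the divisor $D_s$ is $\QQ$-effective, and its ample model $W\dashrightarrow W_c=\mathrm{Proj}\,R(W,D_s)$ depends only on $c$.

- If $c'$ is a face of $c$, the induced map $W_c\to W_{c'}$ is a contraction morphism.

- Call $c$ \emph{big} if $D_s$ is big for $s\in c$. In that case $W\dashrightarrow W_c$ is a birational contraction. For $s$ in a face $c'$ of $c$, it is $D_s$-nonpositive, and the image of $D_s$ is $\mathbb R$-linearly equivalent to the pull-back of an ample divisor on $W_{c'}$.

The group $\Gamma$ acts on all these models. A $D_s$-nonpositive contraction does not decrease log discrepancies. Consequently, for a big cell $c$ and a face $w$ of $c$ that is not big, $f_{c,w}:W_c\to W_w$ is a bounded fibration.

For one invariant big semiample $\QQ$-divisor $H$, let $\tau>0$ be the least number such that $K_W+\tau H$ is pseudo-effective. We write $f_H$ for the morphism from the ample model of $K_W+(\tau+\varepsilon)H$, $0<\varepsilon\ll1$, to that of $K_W+\tau H$. It does not change when $H$ is pulled back to a higher smooth model. The fibrations $f_{H_1}$ and $f_{H_2}$ are among the $f_{c,w}$.
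\end{parn}

\begin{lem}\label{lem:Q}
One can attach to every small field $K$ a subfield $Q(K)\subset K$ such that:

(i) $Q(K)=Q(S)$ for every toral structure $S$ on $K$;

(ii) $Q(K)=Q(K')$ for every $\Gamma$-stable subfield $K'$ on which $A$ acts nontrivially and over which $K$ is the function field of a geometrically rationally connected variety.
\end{lem}

\begin{proof}
We use induction on the transcendence degree. For a bounded fibration $f:Y\to R$ of $K$, put $Q(f)=Q(\CC(R))$ if $A$ acts nontrivially on $R$, and $Q(f)=Q(S(f))$ otherwise.

\emph{Step 1. Let $S$ be a toral structure on $K$. Suppose that, over a dense open subset of $R$, the morphism $f$ is equivariant for regular actions of $S$. Then $Q(f)=Q(S)$.}

If $S$ acts trivially on $R$, then $S=S(f)$ by Lemma \ref{lem:Sf}. Otherwise we apply Lemma \ref{lem:descent} b), and then (i) for $\CC(R)$.

\emph{Step 2. The field $Q(f_H)$ does not depend on $(W,H)$.}

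Passing to a common equivariant resolution, it suffices to show that all the $Q(f_{c,w})$ in \S\ref{par:geo} are equal. The cells that are not big form a polygonal arc, which meets each ray of the quadrant exactly once. The big locus is convex, so the big cells having a given $w$ as a face are linked to each other by face relations. Hence any two pairs $(c,w)$ are linked by moves of the following two kinds and their inverses: replace $w$ by one of its faces, or replace $c$ by a big face of which $w$ is still a face.

So let $c'$ be a big face of $c$, let $w$ be a face of $c'$ that is not big, and let $w'$ be a face of $w$, equalities being allowed. We have contractions
\[
W_c\to W_{c'}\to W_w\to W_{w'}=R,
\]
and we must compare $f_{c,w}$, $f_{c',w}$ and $f_{c,w'}$.

The general fiber of $W_w\to R$ is rationally connected, being the image of a member of $\mathcal F$. If $A$ acts nontrivially on $R$, then (ii) for $\CC(W_w)$ shows that all three fields equal $Q(\CC(R))$. Otherwise $S=S(f_{c,w'})$ acts regularly on $W_c$ over a dense open subset of $R$. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, an action of a connected group descends along proper contractions. So, over that open subset, $S$ acts compatibly on $W_{c'}$ and $W_w$. By Step 1, all three fields equal $Q(S)$.

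\emph{Step 3. The common value $Q(K)=Q(f_H)$ satisfies (i) and (ii).}

Let $S$ be a toral structure. Take a finite $\Gamma$-stable set of semi-invariants generating $K$. The projective model that it defines, once resolved equivariantly, is a smooth projective model $W$ on which both $S$ and $\Gamma$ act regularly. Line bundles on $W$ are $S$-linearizable, so $f_H$ is $S$-equivariant for any $\Gamma$-invariant ample $H$. Step 1 gives (i).

For (ii) we may assume that $K'\neq K$. Realize the extension by an equivariant morphism $\phi:W\to B$ of smooth projective varieties, and take an invariant ample divisor $H_0$ on $W$. Let $\tau$ be the least number such that $K_W+\tau H_0$ is pseudo-effective on the generic fiber. This fiber is rationally connected, so $\tau>0$. By the results recalled in \S\ref{par:geo}, $\tau$ is rational and $K_W+\tau H_0$ is $\QQ$-effective on that fiber. So $K_W+\tau H_0+\phi^*L$ is $\QQ$-effective for a sufficiently ample invariant divisor $L$ on $B$.

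Put $H=H_0+\frac2\tau\phi^*L$. Then $K_W+\tau H$ is not big, and $K_W+\tau H-\phi^*L$ is $\QQ$-effective. Thus the base $R$ of $f_H$ is the ample model of $K_W+\tau H$, and $K'\subset\CC(R)$. In particular $A$ acts nontrivially on $R$. The general fiber of $R\dashrightarrow B$ is rationally connected, so $Q(K)=Q(\CC(R))=Q(K')$ by induction.
\end{proof}

\begin{parn}
We can now prove Proposition \ref{prop:bir}. The field $K=\CC(\hat T)(u_1,\ldots,u_m)$ is small, since $k+1+m\leq d$ and $\Gamma$ acts faithfully. The torus $T$ is a toral structure on $K$. The corresponding elements $g(f)/f$ are characters of $T$, and they generate a subgroup of finite index in $M$. Hence $Q(T)=\CC(T)$.

The group $A$ acts nontrivially on $K'$, because it does not embed in $\mathrm{PGL}_2(K')$. Lemma \ref{lem:Q} now gives
\[
\CC(T)=Q(K)=Q(K')\subset K',
\]
as required. \qed
\end{parn}

\section{Rigidity lost all at once}

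\subsection{From one action to flexibility in codimension one}

Let $Y_m$ be as in \S\ref{par:Y}, now with $m$ arbitrary.

\begin{lem}\label{lem:kernel}
Assume that $p$ is large enough in terms of $\Delta$. Then a locally nilpotent derivation $\partial$ of $\OO(Y_m)$ that kills a nonconstant element of $\OO(X)$ kills all of $\OO(X)$.
\end{lem}

\begin{proof}
Fix coordinates $x_1,\ldots,x_k$ on $T$, identify $M$ with $\ZZ^k$, and let $|\cdot|$ be the maximum norm. Since $0$ is interior to $\Delta$, there is $\kappa>0$ such that $j\geq\kappa|\alpha|$ whenever $x^\alpha\pi^j$ is regular on $V$. We assume that $p\kappa\geq2k$.

Suppose that $\partial$ does not kill $\OO(X)$, and lift it to $\tilde Y_m$. Choose an open cylinder $B\times\A^1\subset\tilde Y_m$ on which $\partial=\partial/\partial t$, with $B$ smooth and $\Omega_B^1$ free. Let $\deg$ denote the degree in $t$ of rational functions. It is $\Gamma$-invariant, so it vanishes on the characters of $T$. Every character regular on $V$ divides a power of $\pi$, and $\ker\partial$ is factorially closed. Hence $q=\deg\pi\geq1$.

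Put $\theta_i=x_i\,\partial/\partial x_i$. We claim that
\begin{equation}\label{eq:deg}
\deg\theta_if\leq\deg f+q-1\qquad\text{for all }f\in\CC(V)^*.
\end{equation}
Define the degree of a rational differential form on $B\times\A^1$ as the largest degree of its coefficients, in the basis built from a frame of $\Omega^1_B$ and from $dt/t$. Wedge products of logarithmic differentials have degree at most $0$. The form
\[
\omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_k}{x_k}\wedge d\pi
\]
is regular on $V'$, so its pull-back is regular on $B\times\A^1$. Its contraction with $\partial$ is nonzero, because $\partial$ does not kill $\OO(V)$. Therefore $\deg\omega\geq1$. Replacing $dx_i/x_i$ by $df/f$ in $\omega/\pi$ gives the form $(\theta_if/f)\,\omega/\pi$, which has degree at most $0$. This proves \eqref{eq:deg}.

Let $\varphi\in\OO(X)$ be nonconstant with $\partial\varphi=0$. Since it is $A$-invariant, we can write $\varphi=\sum_\alpha x^{p\alpha}c_\alpha(\pi)$ with polynomials $c_\alpha$. Choose $\alpha$ with $c_\alpha\neq0$ and $\delta=|\alpha|$ maximal. As $q\geq1$, we have $\varphi\notin\CC[\pi]$, so $\delta\geq1$. The operator
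\[
\prod_{i=1}^k\ \prod_{|j|\leq\delta,\ j\neq\alpha_i}(\theta_i-pj)
\]
has $2k\delta$ factors and sends $\varphi$ to a nonzero multiple of $x^{p\alpha}c_\alpha(\pi)$. By \eqref{eq:deg} and the choice of $\kappa$,
\[
p\kappa\delta q\leq\deg\bigl(x^{p\alpha}c_\alpha(\pi)\bigr)\leq2k\delta(q-1).
\]
This contradicts $p\kappa\geq2k$.
\end{proof}

\begin{parn}\label{par:c}
We deduce that if $\ML(Y_m)\neq\OO(X)$, then $Y_m$ is flexible in codimension one. This includes Theorem \ref{thm:main} c).

By Lemma \ref{lem:kernel}, the hypothesis gives $\ML(Y_m)=\CC$. An $\SAut(Y_m)$-invariant prime divisor would be a union of fibers of $Y_m\to X$, hence the preimage of a prime divisor of $X$. By Lemma \ref{lem:X} b), it would be the zero set of some $\varphi\in\OO(X)$. This function is invertible on an invariant open subset, so it would be a nonconstant element of $\ML(Y_m)$. Thus there is no invariant prime divisor.

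It follows that a nonzero invariant rational function has no pole, and so is constant. By (F1), there is an open orbit, and its complement contains no divisor. This completes the proof of Theorem \ref{thm:main}.
\end{parn}

\subsection{Smooth examples}

To prove Theorem \ref{thm:smooth}, we carry out the construction of $X$ and $J$ with $n+1$ in place of $n$. In particular, $X\times\A^{n+4}$ is flexible.

\begin{parn}
By (F2) and Lemma \ref{lem:lift}, the variety $J\times\A^{n+4}$ is flexible. Let $i$ be the least integer such that $\ML(J\times\A^i)\neq\OO(X)$, and let $j=\mathrm{sflex}(J)$. By \S\ref{par:a}, we have $j\geq i\geq n+1$. Then $Y=J\times\A^{i-n-1}$ satisfies b) by \S\ref{par:c}, and $J\times\A^{j-n}$ satisfies c).
\end{parn}

\begin{parn}
For a), we imitate the surface of \cite{Dub} by fibering in affine lines over a base without nonconstant regular functions. Let $\bar V$ be the projective toric variety defined by the cones over the faces of $\Delta\times[-1,1]$, and put $\bar X=\bar V/\Gamma$. The top and bottom facets give affine charts $V_\pm\simeq V$ with quotients $X_\pm\simeq X$. The union of the smooth loci of $X_+$ and $X_-$ is large in $\bar X$.

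Choose sections $f_1,f_2$ of an ample line bundle $L$ on $\bar X$ such that $\Omega=\bar X\setminus\{f_1=f_2=0\}$ is large and contained in that union. Let
\[
Z=\{f_1u_1+f_2u_2\neq0\}\subset\bar X\times\mathbb P^1.
\]
This is the complement of an ample divisor, so it is affine. It is a torsor under $L^{-2}$ over $\Omega$, so it is smooth.

The preimages $Z_\pm$ of $X_\pm$ are affine and cover $Z$. The varieties $Z_\pm\times\A^{n+4}$ are flexible by (F2) and Lemma \ref{lem:lift}. Hence $Z\times\A^{n+6}$ is flexible by Lemma \ref{lem:local}.

For $m\leq n$, every $\Ga$-action on $Z\times\A^m$ lifts to the \'etale cover $(Z\times_{\bar X}\bar V)\times\A^m$. There it fixes $\CC(T)$, by Proposition \ref{prop:bir}. So the elements of $\CC(T)^\Gamma$ are invariant under $\SAut(Z\times\A^n)$, and $Z\times\A^n$ has no flexible point.

Finally, take $m=0$. A general orbit of the lifted action maps into the closure of a curve $\{x\}\times\Gm\subset\bar V$. This closure adds only the torus fixed points of $V_+$ and $V_-$, which do not lie over $\Omega$. So the orbit maps into $\Gm$, hence to a point. Every $\Ga$-action on $Z$ therefore preserves the fibers of $Z\to\Omega$, and is the translation by a section of $L^{-2}$ over $\Omega$. As $\Omega$ is large in the normal projective variety $\bar X$, this section is zero. Thus $Z$ is rigid, and Theorem \ref{thm:smooth} is proved. \qed
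\end{parn}

\end{document}
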